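\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\codim}{codim}
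\DeclareMathOperator{\divi}{div}

\begin{document}
\title[Weighted arrangements and rational elliptic surfaces]{Weighted Ball Arrangements and the Hassett--Keel--Looijenga Program for Rational Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an arithmetic arrangement in a complex ball whose nonempty intersections have dimension at least two. We prove that the ring of automorphic forms with poles on it, multigraded by weight and pole orders, is finitely generated, and we determine its chamber decomposition. For rational elliptic surfaces this gives a two-parameter family of compactifications with five walls and nine chambers, containing the one-parameter family of Hattori and Maeda. For positive parameters, we identify these compactifications with moduli spaces of semistable sextic surfaces in $\PP(1,1,2,3)$. This proves the Hassett--Keel--Looijenga conjecture of Hattori and Maeda, with walls $1/5$, $1/4$ and $1/2$.

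We also compute the effective cone of the ball quotient of rational elliptic surfaces, and deduce that its Baily--Borel compactification is not of Fano type.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Two compactifications and a conjecture}

Let $\M$ be the moduli space of rational elliptic surfaces with a section and twelve singular fibres. Miranda \cite{Mir} used the invariant theory of Weierstrass equations to construct a compactification $\M^M$. Heckman and Looijenga \cite{HL} showed that $\M$ is the complement of four Heegner divisors $\Delta(6),\Delta(9),\Delta(15),\Delta(18)$ in an eight-dimensional ball quotient $X_o$. Let $\LL$ be the automorphic $\Q$-line bundle, and put
\[
\chi(\alpha,\beta):=\LL+\frac\alpha6\Delta(6)+\frac\beta3\Delta(9),
\qquad
M(\alpha,\beta):=\Proj R\bigl(X_o,\chi(\alpha,\beta)\bigr).
\]
Then $M(0,0)$ is the Baily--Borel compactification $X_o^{\rm bb}$, and $M(1,1)=\M^M$ by a theorem of Looijenga \cite{Loo}. Following the program of Laza and O'Grady \cite{LO}, Hattori and Maeda proposed the following.

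\begin{conj}[{\cite[Conjecture 1.1]{HM}}]\label{conj}
For every rational $t\in(0,1)$, the ring $R(X_o,\chi(t,t))$ is finitely generated, and $M(t,t)$ is a projective variety with a modular interpretation.
\end{conj}

Their main theorem \cite[Theorem 1.2]{HM} treats a different ray, namely $A_t:=\chi(3t,t)$. It states that $R(X_o;A_0,A_1)$ is finitely generated, and that $M(3t,t)$ is the normalized closure $\M_t$ of $\M$ in a K-moduli space of quasimaps. The interior walls on that ray are $1/7$, $1/4$ and $1/3$. Conjecture \ref{conj} is left open in \cite{HM}, as is the question whether $X_o^{\rm bb}$ is of Fano type \cite[Remark 6.13]{HM}.

\subsection{Weighted arrangements and sextic surfaces}

We treat all $\alpha,\beta\geq0$ at once. Finite generation turns out to be a general property of ball arrangements, and we prove it without using a moduli problem. The modular interpretation then comes from the anticanonical equations of del Pezzo surfaces of degree one.

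\begin{defn}\label{def:ss}
Give $u,v,x,y$ the degrees $1,1,2,3$. Let $V\subset\C[u,v,x,y]$ be the space of sextics, and let $G$ be the group of graded automorphisms of this ring. A sextic $F$ is \emph{$(\alpha,\beta)$-semistable} if, for every $g\in G$, the vector
\[
\bigl(1,\ 1,\ 1+\beta,\ 1+\alpha/3\bigr)
\]
is a nonnegative combination of the exponent vectors of the monomials occurring in $gF$. The set of such sextics is denoted by $V^{\rm ss}(\alpha,\beta)$.
\end{defn}

This is a Hilbert--Mumford condition, but $G$ is not reductive, so the existence of a quotient requires proof. Bunnett \cite{Bun24,Bun26} has applied the non-reductive theory of \cite{BDHK} to weighted hypersurfaces, and recovers Miranda's space from the sextics in which both $y^2$ and $x^3$ occur \cite[Remark 2.3]{Bun26}. Sextics without $x^3$ appear in the K-moduli of del Pezzo surfaces \cite{OSS,ADLLZ} and, through their branch curves, in \cite{CJL}. We allow both coefficients to vanish. Their vanishing will define $\Delta(6)$ and $\Delta(9)$.

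\subsection{Main results}

\begin{thm}[Theorems \ref{thm:arr} and \ref{thm:moduli}, and Lemma \ref{lem:flats}]\label{thm:main}
The trigraded ring $R(X_o;\LL,\Delta(6),\Delta(9))$ is finitely generated. For rational $\alpha,\beta>0$ the following hold.
\begin{enumerate}
\item The normal projective variety $M(\alpha,\beta)$ depends only on the position of $(\alpha,\beta)$ relative to the five lines
\[
\alpha+4\beta=1,\qquad 4\beta=1,\qquad \alpha+\beta=1,\qquad \alpha=1,\qquad \beta=1 .
\]
The nine chambers give nine distinct compactifications of $\M$. The first three walls are flips, and the last two contract $\Delta(6)$ and $\Delta(9)$ to points.
\item The variety $M(\alpha,\beta)$ is the moduli space of $(\alpha,\beta)$-semistable sextic surfaces in $\PP(1,1,2,3)$. That is, $V^{\rm ss}(\alpha,\beta)$ is open in $V$, and there is a surjective morphism
\[
[V^{\rm ss}(\alpha,\beta)/G]\longrightarrow M(\alpha,\beta)
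\]
which is universal for morphisms to schemes. Two sextics have the same image if and only if their orbit closures meet in $V^{\rm ss}(\alpha,\beta)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Conjecture \ref{conj} holds. The walls for $M(t,t)$ in $(0,1)$ are exactly
\[
t=\tfrac15,\qquad t=\tfrac14,\qquad t=\tfrac12 ,
\]
where flips introduce Miranda's strata $I_7$, $I_8''$ and $I_8'$, respectively. Both $\Delta(6)$ and $\Delta(9)$ are contracted at $t=1$. The three compactifications with $\frac14\le t\le\frac12$ are not among the spaces $\M_t$ of \cite{HM}.
\end{cor}

The finite generation and part (1) of Theorem \ref{thm:main} are a special case of the next result. A \emph{flat} of an arrangement is a nonempty intersection of one or more of its members. The hypothesis on flats is the one under which Looijenga \cite[Corollary 5.8]{Loo} treated the weight $w\equiv1$.

\begin{thm}[Theorem \ref{thm:arr}]\label{thm:main-arr}
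Let $X=\Gamma\backslash\B$ be an arithmetic ball quotient over an imaginary quadratic field. Let $\mathcal H$ be an arithmetic arrangement all of whose flats have dimension at least two, and let $\Delta_1,\dots,\Delta_m$ be the components of its image in $X$. Then $R(X;\LL,\Delta_1,\dots,\Delta_m)$ is finitely generated. For $\Gamma$-invariant rational weights $0<w_H\le1$, the ample model of $\LL+\sum w_HH$ changes exactly at the hyperplanes
\[
\sum_{H\supset Z}w_H=1,\qquad Z\text{ a flat of }\mathcal H .
\]
\end{thm}

Finally, we answer the question in \cite[Remark 6.13]{HM}, by proving the description of the effective cone mentioned there as a possible route.

\begin{thm}[Theorem \ref{thm:eff}]\label{thm:main-eff}
The effective cone of $X_o$ is generated by $\Delta(6)$, $\Delta(9)$ and $\Delta(18)$. It does not contain $-K_{X_o}$. In particular, $X_o^{\rm bb}$ is not of Fano type.
\end{thm}

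Thus $\chi(\alpha,\beta)$ has an effective multiple exactly when $\alpha\ge-7/5$ and $\beta\ge-2/5$. We do not prove finite generation for negative $\alpha$ or $\beta$, so we leave open whether the full Cox ring of $X_o$ is finitely generated.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} states the results that we use from \cite{Loo,HL,HM}. Section \ref{sec:arr} treats weighted arrangements. Section \ref{sec:sextics} identifies automorphic forms on $X_o$ with semi-invariants of sextics, and Section \ref{sec:eff} computes the effective cone. Section \ref{sec:moduli} constructs the moduli spaces and completes the proof of Theorem \ref{thm:main}.

\section*{Notation and conventions}
The ground field is $\C$. Section rings $R(X;D_1,\dots,D_m)$ are graded by $\Z_{\ge0}^m$. Passing to a sublattice of degrees of finite index affects neither finite generation nor $\Proj$, so we take degrees sufficiently divisible when convenient. Pullbacks of $\LL$ are again written $\LL$. Two compactifications are regarded as the same if the natural birational map between them is an isomorphism.

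\section{Preliminaries}\label{sec:prelim}

\subsection{Looijenga's construction}

Let $\Lambda$ be a lattice over the integers of an imaginary quadratic field, with an integral Hermitian form $\psi$ of signature $(n,1)$, $n\ge2$. Let $\B$ be the ball of negative lines, let $\Gamma\subset\mathrm U(\Lambda)$ have finite index, and put $X=\Gamma\backslash\B$. An \emph{arithmetic arrangement} $\mathcal H$ is a finite union of $\Gamma$-orbits of hyperballs $\nu^\perp$, where $\nu\in\Lambda$ and $\psi(\nu,\nu)>0$. We always assume that
\begin{equation}\label{eq:L}
\text{every flat of $\mathcal H$ has dimension at least two.}
\end{equation}
A \emph{meromorphic form of weight $k$} is a $\Gamma$-invariant meromorphic function on the cone over $\B$, homogeneous of degree $-k$, with poles only on $\mathcal H$.

Call $\Gamma$ \emph{small} if it is neat and distinct members of any one $\Gamma$-orbit in $\mathcal H$ are disjoint. Every $\Gamma$ has a small normal subgroup of finite index. Indeed, if $\nu^\perp$ and $(\gamma\nu)^\perp$ are distinct and meet, then $|\psi(\nu,\gamma\nu)|<\psi(\nu,\nu)$. This cannot happen if $\gamma\equiv1$ modulo an integer larger than $2\psi(\nu,\nu)$.

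\begin{thm}[Looijenga]\label{thm:loo}
Let $\Gamma$ be small, and let $X^j$ be the semi-toroidal compactification defined by $\mathcal H$. Let $D_1,\dots,D_N\subset X^j$ be the closures of the images of the orbits in $\mathcal H$. For a flat $Z$, let $I(Z)$ be the set of $i$ such that $D_i$ contains the image of $Z$.
\begin{enumerate}
\item The variety $X^j$ is normal and projective, the $D_i$ are Cartier, and $X^j\setminus X$ has codimension at least two.
\item The arrangement blow-up $\varpi\colon\widetilde X\to X^j$ is normal and projective. It carries a prime Cartier divisor $E_Z$ for each orbit of flats, given over a general point of $Z$ by the blow-up of $Z$. One has $\varpi^*D_i=\sum_{Z:\,i\in I(Z)}E_Z$. For the divisors $E_Z$ through any given point, the sets $I(Z)$ are totally ordered by inclusion.
\item Each divisor $\LL+D_i$ is semiample on $X^j$.
\end{enumerate}
\end{thm}

For (1) and (2), see \cite[Sections 2.2 and 4.3, Lemma 5.2]{Loo}. Near the boundary, $(X^j,\sum D_i)$ is analytically the product of a normal germ with an affine arrangement whose intersections all come from flats; this is spelled out in the proof of \cite[Lemma 6.14]{HM}. The rank of that affine arrangement is the dimension of the cusp fibre, and it is at most $n-2$ by \eqref{eq:L}. Part (3) is \cite[Theorem 5.7]{Loo} for the arrangement consisting of the $i$-th orbit alone. The members of that orbit are disjoint, so its arrangement blow-up is trivial, and $X^j$ maps to its semi-toroidal compactification by a small morphism.

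\subsection{The ball quotient of Heckman and Looijenga}\label{subsec:facts}

We need the following facts from \cite{HL} and \cite[Sections 4--6]{HM}. They do not depend on K-moduli.

The ball $\B_o$ is attached to a lattice $A_o$ over the Eisenstein integers $\mathscr O$, and $X_o=\mathrm U(A_o)\backslash\B_o$. The \emph{Miranda arrangement} $\mathcal K$ consists of the hyperballs over $\Delta(6)$ and $\Delta(9)$, which we call of type $6$ and of type $9$. The quotient map has ramification index $6$ and $3$ along them, respectively \cite[Lemma 5.1]{HM}. So $\chi(\alpha,\beta)$ gives them the weights $\alpha$ and $\beta$.

The discriminant defines a finite morphism $h$ from $X_o$ to the moduli space of stable binary forms of degree twelve, and $h^*\mathcal O(1)\sim_\Q6\LL$. The complement of $\Delta(6)\cup\Delta(9)$ in $X_o$ is the moduli space of Weierstrass fibrations with stable discriminant. At general points of $\Delta(6)$ and $\Delta(9)$, the discriminant has root multiplicities $(3,1^9)$ and $(2,2,1^8)$, respectively. General points of $\Delta(15)$ and $\Delta(18)$ are surfaces with a fibre of type $II$ and $I_2$, and have multiplicities $(2,1^{10})$.

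The classes $\LL,\Delta(6),\Delta(9)$ form a basis of $\Cl(X_o)_\Q$ \cite[Theorem 6.4]{HM}. Let $\Disc$ be the discriminant of binary forms of degree twelve, viewed as a section of $132\LL$. Then
\begin{align}
\divi(\Disc)&=2\Delta(6)+2\Delta(9)+3\Delta(15)+\Delta(18),\label{eq:disc}\\
\Delta(18)&\sim_\Q60\LL-14\Delta(6)-8\Delta(9),\label{eq:18}\\
K_{X_o}&\sim_\Q-31\LL+\tfrac{17}2\Delta(6)+\tfrac{14}3\Delta(9).\label{eq:K}
\end{align}
In \eqref{eq:disc}, the last two coefficients are given by \cite[Proposition 6.7]{HM}, and the first two then follow from \cite[Theorem 1.5]{HM}. The other formulas are \cite[Lemma 6.1 and Corollary 6.10]{HM}.

\section{Weighted arrangements in ball quotients}\label{sec:arr}

\subsection{Pole orders and semiampleness}

Let $Z$ be a flat, and let $N_Z$ be the span of the normal vectors of the hyperballs containing it. Let $f\neq0$ be a meromorphic form of weight $k$. For general $z$ in the cone over $Z$ and general $\nu\in N_Z$, write
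\begin{equation}\label{eq:lead}
f(z+\tau\nu)=\tau^{-p}f_Z(z,\nu)+O(\tau^{1-p}),\qquad f_Z\ne0 .
\end{equation}
When $\Gamma$ is small, $p$ is the pole order of $f$ along $E_Z$. The next lemma is implicit in \cite{Loo}; its inductive proof follows Wang and Williams \cite{WW}.

\begin{lem}\label{lem:pole}
One has $k\ge0$, and $f$ is constant if $k=0$. In \eqref{eq:lead} one has $p\le k$, and if $p=k$ then $f_Z$ does not depend on $z$.
\end{lem}

\begin{proof}
For fixed general $\nu$, the function $f_Z(\,\cdot\,,\nu)$ is a nonzero meromorphic form of weight $k-p$ on the ball $Z$. It is invariant under the subgroup of $\Gamma$ fixing $N_Z$ pointwise, which is arithmetic on $Z$. Its poles lie on the induced arrangement, which again satisfies \eqref{eq:L}. So the second sentence of the lemma follows from the first, applied to $Z$.

We prove the first by induction on $n\geq2$. A holomorphic $f$ extends to a section of $\LL^k$ on $X^{\rm bb}$, where $\LL$ is ample, and the claim follows. If $f$ has a pole of order $p>0$ along a member of $\mathcal H$, then induction gives $k\ge p>0$.
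\end{proof}

Suppose that $\Gamma$ is small. For $k\geq0$ and $m=(m_1,\dots,m_N)$ with $m_i\ge0$, put
\[
m(Z):=\sum_{i\in I(Z)}m_i,\qquad
P(k,m):=k\LL+\sum_Z\min\{k,m(Z)\}\,E_Z .
\]

\begin{prop}\label{prop:P}
For integers $k,m_i\ge0$, the divisor $P(k,m)$ is semiample on $\widetilde X$, and
\[
H^0\Bigl(X,k\LL+\sum m_iD_i\Bigr)=H^0\bigl(\widetilde X,P(k,m)\bigr).
\]
\end{prop}

\begin{proof}
A section on $X$ extends to $X^j$ by Theorem \ref{thm:loo}(1). Its pole order along $E_Z$ is at most $m(Z)$ by Theorem \ref{thm:loo}(2), and at most $k$ by Lemma \ref{lem:pole}. This gives one inclusion, and the other is clear.

For semiampleness we use the greedy algorithm, as for polymatroids \cite{Edm}. Fix a point $\tilde x\in\widetilde X$. By Theorem \ref{thm:loo}(2), we can renumber the $D_i$ so that $I(Z)$ is an initial segment of $\{1,\dots,N\}$ whenever $\tilde x\in E_Z$. Put
\[
b_i:=\min\{k,m_1+\dots+m_i\}-\min\{k,m_1+\dots+m_{i-1}\}.
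\]
Then $0\le b_i\le m_i$ and $\sum b_i\le k$. By Theorem \ref{thm:loo}(3), the divisor
\[
B:=k\LL+\sum b_iD_i=\Bigl(k-\sum b_i\Bigr)\LL+\sum b_i(\LL+D_i)
\]
is semiample. Moreover $b(Z)\le\min\{k,m(Z)\}$ for every $Z$, with equality when $I(Z)$ is an initial segment. Hence $P(k,m)-\varpi^*B$ is an effective divisor that misses $\tilde x$. Thus $\tilde x$ is not in the stable base locus of $P(k,m)$.
\end{proof}

\subsection{The chamber decomposition}

Now let $\Gamma$ be arbitrary, and let $\Delta_1,\dots,\Delta_m$ be the components of the image of $\mathcal H$. We write $\widetilde X$ and $E_Z$ for the finite quotients of the corresponding objects for a small normal subgroup. A \emph{weight} is a $\Gamma$-invariant function $w\colon\mathcal H\to\Q_{\ge0}$. Let $D(w)$ be the $\Q$-divisor on $X$ whose pullback to $\B$ is $\sum w_HH$, and put
\[
w(Z):=\sum_{H\supset Z}w_H,\qquad X(w):=\Proj R\bigl(X,\LL+D(w)\bigr).
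\]
The \emph{cell} of $w$ is the set of weights for which the numbers $w_H$ and $w(Z)-1$ have the same signs as for $w$. There are finitely many cells. The trichotomy in part (3) below parallels the one for Dunkl systems in \cite{CHL}.

\begin{thm}\label{thm:arr}
The ring $R(X;\LL,\Delta_1,\dots,\Delta_m)$ is finitely generated. For each weight $w$, the variety $X(w)$ is normal and projective, and the natural map $\phi_w\colon\widetilde X\to X(w)$ is a birational morphism. Moreover:
\begin{enumerate}
\item The stable base locus of $\LL+D(w)$ in $X$ is the image of the union of the flats with $w(Z)>1$.
\item The model $X(w)$ depends only on the cell of $w$, and $X(w)=X(\min\{w,1\})$. It maps to $X(w')$ for each $w'$ in the closure of that cell.
\item The map $X\dashrightarrow X(w)$ is an open immersion outside the flats with $w(Z)\ge1$. If $w(Z)=1$, then $\phi_w(E_Z)$ is a point. If $w(Z)>1$, then $\phi_w|_{E_Z}$ depends generically only on the normal direction in $\PP(N_Z)$; if also $w>0$, its image has dimension $\codim Z-1$.
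\item If $0<w,w'\le1$, then $X(w)\dashrightarrow X(w')$ is an isomorphism if and only if $w$ and $w'$ lie in the same cell.
\end{enumerate}
\end{thm}

\begin{proof}
The ring for $\Gamma$ is obtained from the ring for a small normal subgroup by restricting to a sublattice of degrees and taking invariants of a finite group. The models are the corresponding finite quotients. So we may assume that $\Gamma$ is small.

The hyperplanes $m(Z)=k$ divide the orthant of degrees into finitely many rational polyhedral cones. On each of them $P(k,m)$ is linear and semiample. The part of the ring supported on such a cone is therefore finitely generated, by Proposition \ref{prop:P} and Zariski's lemma \cite[Lemma 2.8]{HK}. The generators of these parts generate the whole ring. The morphism $\phi_w$ is the contraction defined by $P(w):=P(1,w)$, and it is birational because $P(w)\ge\LL$.

(1) By Proposition \ref{prop:P}, a sufficiently divisible multiple of $\varpi^*(\LL+D(w))$ has free moving part, and its fixed part is a multiple of $\sum_Z\max\{0,w(Z)-1\}E_Z$.

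(2) On the closure of a cell, $P(w)$ is nef and affine in $w$. A curve on which it has degree zero at one point of the cell therefore has degree zero throughout the closure. Also $P(w)=P(\min\{w,1\})$.

(3) For small $\epsilon>0$, write
\[
\LL+D(w)=\epsilon\LL+(1-\epsilon)\bigl(\LL+D(w/(1-\epsilon))\bigr).
\]
By (1), the second summand has no stable base points outside the flats with $w(Z)\ge1$. Since a multiple of $\LL$ embeds $X$, the first claim follows.

Suppose that $w(Z)\ge1$. The restriction to $E_Z$ of a section of $kP(w)$ is its coefficient of $\tau^{-k}$ in \eqref{eq:lead}. By Lemma \ref{lem:pole} this depends only on $\nu$. It has the form
\[
Q(\nu)\Big/\prod_{H\supset Z}\ell_H(\nu)^{kw_H},
\]
where $\ell_H$ is a linear equation of $H$ and $Q$ is a homogeneous polynomial of degree $k(w(Z)-1)$. If $w(Z)=1$, then $Q$ is constant, so $\phi_w(E_Z)$ is a point.

Let $w(Z)>1$ and $w>0$. A general fibre of $E_Z$ over $Z$ is a blow-up of $\PP(N_Z)$. On it, $kP(w)$ has the sections $\prod_{H\supset Z}\ell_H^{-b_H}$, for integers $0\le b_H\le kw_H$ with $\sum b_H=k$. For large $k$ their ratios include all $\ell_H/\ell_{H'}$, and these generate the function field of $\PP(N_Z)$. So the semiample divisor $P(w)$ is big on this fibre, and $\phi_w$ is generically finite on it.

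(4) By (3), the general fibres of $\phi_w|_{E_Z}$ determine the sign of $w(Z)-1$. The converse is (2).
\end{proof}

By (3) and \eqref{eq:L}, $\phi_w(E_Z)$ is a divisor only when $Z$ is a hyperball of weight less than one. Hence crossing a wall $w(Z)=1$ with $\codim Z\ge2$ is a flip. It replaces the image of $Z$ by a variety of dimension $\codim Z-1$.

\subsection{The Miranda arrangement}

For a flat $Z$ of $\mathcal K$, let $n_d$ be the number of hyperballs of type $d$ containing $Z$. Then $w(Z)=n_6\alpha+n_9\beta$.

\begin{lem}\label{lem:flats}
The flats of $\mathcal K$ form the following five orbits. In particular, $\mathcal K$ satisfies \eqref{eq:L}.
\[
\begin{array}{c|ccccc}
(n_6,n_9)&(1,4)&(0,4)&(1,1)&(1,0)&(0,1)\\ \hline
\dim Z&5&6&6&7&7\\
\text{image of $E_Z$ in }\M^M&I_7&I_8''&I_8'&I_9&I_4^*
\end{array}
\]
\end{lem}

\begin{proof}
The five orbits, called $(6,9,9)$, $(9,9)$, $(6,9)$, $(6)$ and $(9)$, and their images are known \cite[Remark 9.5 and Proposition A.11]{HL}; see also \cite[Section 4.5 and Proposition 6.15]{HM}. We have to count the hyperballs through each flat.

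Put $\theta=\sqrt{-3}$ and $A_o^\vee=\{\nu:\psi(\nu,A_o)\subset\theta\mathscr O\}$. Since $A_o$ is the orthogonal complement of a vector of norm $6$ in a lattice that is self-dual in this sense, $A_o^\vee/A_o\cong\mathscr O/(2\theta)$. By \cite[Lemma 5.6]{HM}, a hyperball of type $6$ has a normal vector $\nu\in A_o^\vee$ with $\psi(\nu,\nu)=1$ and $\theta\nu\in A_o$. One of type $9$ has a normal vector $\nu\in A_o^\vee$ with $\psi(\nu,\nu)=3/2$ and $2\nu\in A_o$. Neither vector lies in $A_o$. The units of $\mathscr O$ act transitively on the nonzero $\theta$-torsion and on the nonzero $2$-torsion of $\mathscr O/(2\theta)$. So we may choose all normal vectors of the same type to be congruent modulo $A_o$.

If two distinct hyperballs meet, their normals satisfy $|\psi(\nu,\nu')|^2<\psi(\nu,\nu)\psi(\nu',\nu')$. For types $6$ and $6$ we have $\psi(\nu,\nu')\in1+\theta\mathscr O$, so this is impossible. For types $6$ and $9$ we have $\psi(\nu,\nu')\in\mathscr O\cap\frac\theta2\mathscr O=\theta\mathscr O$, so $\psi(\nu,\nu')=0$. For types $9$ and $9$ we have $\psi(\nu,\nu')\in\frac32+\theta\mathscr O=\frac\theta2(1+2\mathscr O)$, so $\psi(\nu,\nu')=\pm\theta/2$.

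A Hermitian $3\times3$ matrix with diagonal entries $3/2$ and other entries $\pm\theta/2$ is singular. Hence the normals of type $9$ in the positive definite space $N_Z$ span at most a plane. Suppose that $\nu,\nu'$ span this plane. Any further normal is determined by its two products $\pm\theta/2$ with $\nu$ and $\nu'$, so there are at most two more up to sign. Thus $n_9\le4$. On the other hand, the reflection of order three in $\nu^\perp$ preserves $\mathcal K$ and moves $\nu'^\perp$ to two further hyperballs. So $n_9=4$.
\end{proof}

\section{Sextic surfaces and automorphic forms}\label{sec:sextics}

Write a sextic as
\[
F=ry^2+a_1xy+a_3y-(sx^3+a_2x^2+a_4x+a_6),
\]
where $r,s\in\C$ and $a_i$ is a binary form of degree $i$ in $u,v$. We have $G=U\rtimes G_0$, where $G_0=\mathrm{GL}_2\times\mathbb G_m^2$ and $U$ consists of the substitutions
\begin{equation}\label{eq:U}
x\mapsto x+l_2,\qquad y\mapsto y+l_1x+l_3
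\end{equation}
by binary forms $l_i$ of degree $i$. Tate's formulas \cite{Tat}, applied to $(a_1,ra_2,rsa_3,r^2sa_4,r^3s^2a_6)$, lead us to put
\begin{gather*}
b_2=a_1^2+4ra_2,\quad b_4=a_1a_3+2ra_4,\quad b_6=a_3^2+4ra_6,\quad b_8=(b_2b_6-b_4^2)/4r,\\
c_4=b_2^2-24rsb_4,\qquad c_6=-b_2^3+36rsb_2b_4-216r^2s^2b_6,\\
\delta=-b_2^2b_8-8sb_4^3+9sb_2b_4b_6-27rs^2b_6^2 .
\end{gather*}
All of these are polynomial on $V$, and $c_4^3-c_6^2=1728\,r^3s^2\delta$. Let $W$ be the space of pairs consisting of a binary quartic and a binary sextic, and put $c=(c_4,c_6)\colon V\to W$. Completing the square and the cube shows that $(r,s,c)$ makes $\{rs\ne0\}$ a trivial $U$-torsor over $\mathbb G_m^2\times W$. In particular, $r,s,c_4,c_6,\delta$ are $U$-invariant. We also have
\begin{equation}\label{eq:delta}
\delta|_{r=0}=a_1^3\bigl(sa_3^3-a_1a_2a_3^2+a_1^2a_3a_4-a_1^3a_6\bigr),
\qquad
\delta|_{s=0}=-b_2^2b_8 .
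\end{equation}

Let $T$ be the centre of $G_0$. The coefficient of $u^iv^jx^ky^l$ has $T$-weight $(i+j,k,l)$. We identify rational $T$-weights with $\Cl(X_o)_\Q$ by
\[
\LL=(2,1,1),\qquad \Delta(6)=(0,0,2),\qquad \Delta(9)=(0,3,0).
\]
Then $r,s,\delta,c_4,c_6$ have weights $\Delta(6),\Delta(9),6\LL,2A_1,3A_1$, where $A_1=\chi(3,1)=(2,2,2)$. A \emph{semi-invariant} is a $T$-homogeneous polynomial on $V$ that is invariant under $U\rtimes\SL_2$. For the diagonal torus of $G$, a semi-invariant of weight $k\chi(\alpha,\beta)$ has multidegree
\begin{equation}\label{eq:multideg}
k\,(1,\ 1,\ 1+\beta,\ 1+\alpha/3).
\end{equation}

\begin{prop}\label{prop:ring}
Let $V'\subset V$ be the open set where $\delta$ is stable. Its complement has codimension at least two. The period map extends to a $G$-invariant morphism $\pi\colon V'\to X_o$ with
\[
\pi^*\Delta(6)=\divi(r),\qquad \pi^*\Delta(9)=\divi(s).
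\]
Pullback identifies $R(X_o,\chi(\alpha,\beta))$, in sufficiently divisible degrees $k$, with the ring of semi-invariants of weights $k\chi(\alpha,\beta)$.
\end{prop}

\begin{proof}
By \eqref{eq:delta}, at general points of $\{r=0\}$ and $\{s=0\}$ the form $\delta$ is a general form with multiplicities $(3,1^9)$ and $(2,2,1^8)$. The other components of $\{\Disc(\delta)=0\}$ are those of types $II$ and $I_2$ \cite[Proposition 6.7]{HM}. So $V'$ meets every prime divisor of $V$.

The composite of the rational period map with the finite morphism $h$ is regular on the normal variety $V'$. Hence $\pi$ is a morphism. It maps $V'\cap\{rs\ne0\}$ onto $X_o\setminus(\Delta(6)\cup\Delta(9))$, and its general fibre is a $G$-orbit. The root multiplicities show that $\{r=0\}$ and $\{s=0\}$ dominate $\Delta(6)$ and $\Delta(9)$. So the pullbacks of these divisors are positive integral multiples of $\divi(r)$ and $\divi(s)$.

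The families in \cite[Examples 7.9 and 7.10]{HM} are arcs in $V'$, with Weierstrass coefficients $(-3c_4,-2c_6)$. The first has $(r,s)=(\tau,1)$ and $a_2=a_4=0$. The second has $(r,s)=(1,\tau)$ and $a_1=a_3=0$. As computed there, $\Disc(\delta)$ has order two on each arc. By \eqref{eq:disc}, both multiples equal one.

Represent $\LL$ by $\frac1{132}\divi(\Disc)$. Since $\C(V)^G=\C(X_o)$, the rational semi-invariants of weight $k\chi(\alpha,\beta)$ are the functions
\[
\pi^*f\cdot\Disc(\delta)^{k/132}\,r^{k\alpha/6}s^{k\beta/3},\qquad f\in\C(X_o).
\]
The divisor of such a function on $V'$ is $\pi^*(\divi f+k\chi(\alpha,\beta))$. Every prime divisor of $X_o$ is dominated by one of $V'$. Hence the function is a polynomial if and only if $\divi f+k\chi(\alpha,\beta)\ge0$.
\end{proof}

\section{The effective cone}\label{sec:eff}

We bound effective divisors by testing them on families inside the boundary, as Keel and McKernan did for $\overline M_{0,n}$ \cite{KM}. The main step uses curves of genus four. The nef class in it is a symmetrized version of one studied by Keel \cite{Kee}.

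\begin{prop}\label{prop:const}
Every regular function on $X_o\setminus(\Delta(9)\cup\Delta(18))$ is constant.
\end{prop}

\begin{proof}
Suppose that $f$ is a nonconstant one. By Lemma \ref{lem:pole} for $\mathcal K$, it has a pole along $\Delta(18)$. We show that its leading coefficient there cannot exist.

\smallskip
\emph{Step 1: the leading coefficient.}
On the double cover $r=\rho^2$ of $V$, consider the complete intersections
\begin{equation}\label{eq:curve}
\rho z=a_1x+a_3,\qquad z^2+4(sx^3+a_2x^2+a_4x+a_6)=0
\end{equation}
in $\PP(1,1,2,3)$. For $\rho\ne0$ this is the branch curve of $\{F=0\}\dashrightarrow\PP(1,1,2)$. For $\rho=0$ and general coefficients it is a smooth hyperelliptic curve. Let $\Omega$ be the open set where $s\ne0$ and \eqref{eq:curve} is an integral curve, either smooth or with a single node. These curves avoid the singular points of $\PP(1,1,2,3)$ and have dualizing sheaf $\mathcal O(2)$. They define a morphism $\Omega\to\overline{\M}_4$.

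Let $\Omega_1\subset\Omega$ be the reduced preimage of the boundary divisor $\delta_0$. No component of $\Omega_1$ lies in $\{\rho=0\}$. Where $\rho\ne0$, it is the locus of singular Weierstrass surfaces. Thus $\Omega_1$ is irreducible and dominates $\Delta(18)$. By Proposition \ref{prop:ring}, the polar divisor of $f$ on $\Omega$ is a positive multiple of $\Omega_1$.

After replacing $f$ by a power, we may regard it as a section of $\mathcal O(m\delta_0)$ on $\Omega$, with $m>0$, whose restriction $\sigma$ to $\Omega_1$ is nonzero. At a nodal curve $C=C_0/(p\sim q)$, the value of $\sigma$ lies in $(T_pC_0\otimes T_qC_0)^{\otimes m}$. Where $\rho\ne0$, this value depends only on the pair $(C,\mathcal O_C(1))$. Indeed, isomorphisms of such pairs come from graded automorphisms of $\C[u,v,x]$, and these preserve $f$.

\smallskip
\emph{Step 2: curves of genus three.}
Let $C_0$ be a smooth curve of genus three, with points $o,p,q$ such that
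\begin{equation}\label{eq:triple}
2o+p+q\sim K_{C_0},\qquad p\ne q .
\end{equation}
If $C_0$ is hyperelliptic, this forces $o$ to be a Weierstrass point and $p,q$ to be conjugate. In all cases $p$ and $q$ are not base points of the pencil $|K_{C_0}-o|$, and they lie in a common member. So the pencil descends to a line bundle $\vartheta$ on $C=C_0/(p\sim q)$ with $h^0(\vartheta)=2$. This construction works in families. The bundles $\vartheta^2$ and $\omega_C$ both pull back to $K_{C_0}+p+q$. All sections of the latter descend to $\omega_C$, and $\vartheta^2$ has a section that is nonzero at the node. Hence $\vartheta^2\cong\omega_C$.

The ring $\bigoplus_nH^0(C,\vartheta^n)$ therefore has Hilbert series $(1+\tau^2+\tau^4)/(1-\tau)^2$. If $C_0$ is not hyperelliptic, the pencil is base point free of degree three, and the ring is $\C[u,v,x]$ modulo a sextic monic in $x$. If $C_0$ is hyperelliptic, then $C$ has an equation $z^2=g(\xi)$ with $\deg g=9$ and $o$ at infinity, and $\vartheta=\mathcal O(3o)$. In that case the ring is generated by $u=1$, $v=\xi$, $x=\xi^3$ and $z$, in degrees $1,1,2,3$. Its relations are $ux=v^3$ and the equation of $C$.

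In both cases the ring has the form \eqref{eq:curve} with $s\ne0$, and $\rho\neq0$ exactly when $C_0$ is not hyperelliptic. The Hilbert series is constant, so generators and relations lift in any family of data \eqref{eq:triple} over a reduced base. After completing the square in $z$, such a family is locally induced by a morphism to $\Omega_1$. Conversely, a general point of $\Omega_1$ arises in this way: on its normalization $\mathcal O(1)$ is a pencil of degree three, hence of the form $K_{C_0}-o$, and $\mathcal O(2)=\omega_C$ gives \eqref{eq:triple}.

\smallskip
\emph{Step 3: a complete surface.}
Choose a nonhyperelliptic $(C_0,o,p,q)$ at which $\sigma\ne0$. The boundary of $\M_3$ in its Satake compactification has codimension two. So $C_0$ is a fibre of a smooth nonisotrivial family $\mathcal C\to B$ over a smooth projective curve. Over the nonhyperelliptic fibres, the triples satisfying \eqref{eq:triple} form a surface in $\mathcal C\times_B\mathcal C\times_B\mathcal C$. Let $\Sigma$ be a resolution of the closure of its component through the chosen point. It has projections $p,q\colon\Sigma\to\mathcal C$. These are generically finite, because the tangent lines of a smooth quartic are not concurrent.

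Let $D$ be the pullback of the diagonal under $(p,q)\colon\Sigma\to\mathcal C\times_B\mathcal C$, and put $N=p^*\omega_{\mathcal C/B}+q^*\omega_{\mathcal C/B}$. The divisor $N$ is nef and big by Arakelov's theorem \cite{Ara}. By adjunction on the diagonal, $N+2D$ has degree zero on each component of $D$. Hence $N+2D$ is nef.

By Step 2, $\sigma$ can be pulled back locally to $\Sigma\setminus D$. By Step 1 these pullbacks agree on a dense open set. They therefore glue to a nonzero rational section of $-mN$ with poles only on $D$. Intersecting its divisor with $N+2D$ gives
\[
0\le-mN\cdot(N+2D)\le-mN^2<0,
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm:eff}
Let $E\sim_\Q a\Delta(6)+b\Delta(9)+d\Delta(18)$ be a prime divisor of $X_o$ other than these three. Then $d>0$ and $3b\ge a>0$. Consequently the effective cone is generated by $\Delta(6),\Delta(9),\Delta(18)$, it does not contain $-K_{X_o}$, and $X_o^{\rm bb}$ is not of Fano type.
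\end{thm}

\begin{proof}
The three classes form a basis of $\Cl(X_o)_\Q$ by \eqref{eq:18}. Some positive multiple of $E-a\Delta(6)-b\Delta(9)-d\Delta(18)$ is the divisor of a nonconstant function. Lemma \ref{lem:pole} gives $d>0$, and Proposition \ref{prop:const} gives $a>0$.

Let $g$ be a general binary form of degree nine, and take $r=0$, $a_1=u-\tau v$ and $a_3=v^3$. Expanding $g$ in $a_1$ and $v$, and using \eqref{eq:delta}, we find $s,a_2,a_4,a_6$, polynomial in $\tau$, such that
\[
\delta=(u-\tau v)^3g,\qquad s=g(\tau,1).
\]
These discriminants are stable, and so is their limit $v^3g$. We obtain a morphism $\PP^1\to\Delta(6)\subset X_o$. As $g$ varies, these curves cover a dense subset of $\Delta(6)$.

On such a curve $6\LL$ has degree three. The divisor $\Delta(9)$ has degree nine, by Proposition \ref{prop:ring} and because $v^3g$ is not a limit of forms with two double roots. The class $\chi(1,0)$ has degree zero, since by Theorem \ref{thm:arr} it has no stable base points on $X_o$ and contracts $\Delta(6)$ to a point. So $\Delta(6)$ has degree $-3$. By \eqref{eq:18}, $\Delta(18)$ has degree $30+42-72=0$. Since $E$ has nonnegative degree, $-3a+9b\ge0$.

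Finally, \eqref{eq:18} and \eqref{eq:K} give
\[
-K_{X_o}\sim_\Q\tfrac{31}{60}\Delta(18)-\tfrac{19}{15}\Delta(6)-\tfrac8{15}\Delta(9),
\]
which lies outside the effective cone. On a variety of Fano type, some multiple of the anticanonical class is effective.
\end{proof}

\section{Wall crossing for sextics and the Hassett--Keel--Looijenga program}\label{sec:moduli}

We divide by $U$, $T$ and $\SL_2$ in turn.

\subsection{The unipotent quotient}

Put $W^\circ=W\setminus\{0\}$ and $V^\circ=c^{-1}(W^\circ)$. If $c(F)=0$, then $\delta(F)=0$; for $rs=0$ this follows from \eqref{eq:delta}. Hence $V^\circ\supset V'$. Let $\Y$ be the preimage of $W^\circ$ in $\Spec\C[V]^U$, and let $\kappa\colon V^\circ\to\Y$ be the natural map. Consider the affine variety
\[
\widetilde W:=\{(c_4,c_6,\zeta):\ \zeta^4=c_4(1,0)\ne0,\ \ c_6(1,0)\ne\zeta^6\},
\]
which is \'etale over $W^\circ$. Let $S\subset V$ be the set of sextics with
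\[
a_2=e_2v^2,\qquad a_3=e_3v^3,\qquad a_4=e_4v^4\qquad(e_i\in\C)
\]
such that $(c_4,c_6,a_1(1,0))\in\widetilde W$. It is an affine open subset of a vector space of dimension $14$, with coordinates $r,s,a_1,e_2,e_3,e_4,a_6$. Let $\iota\in T$ be the substitution $y\mapsto-y$.

\begin{lem}\label{lem:slice}
One has $\Y\times_W\widetilde W\cong S$. The scheme $\Y$ is a smooth variety, and $\kappa$ is smooth and surjective. The fibre of $\kappa$ through $F$ is $UF\cup U\iota F$.
\end{lem}

\begin{proof}
Put $\widetilde V=V\times_W\widetilde W$, and let $(F,\zeta)\in\widetilde V$. If $rs=0$, then $c=(b_2^2,-b_2^3)$, so $\zeta^2=b_2(1,0)$. If $r=0$, this says that $\zeta=\pm a_1(1,0)$. We claim that there is exactly one substitution \eqref{eq:U} taking $F$ to a point of $S$ with $a_1(1,0)=\zeta$, except when $r=0$ and $\zeta=-a_1(1,0)$, in which case there is none.

Set $u=1$ and evaluate the partial derivatives of $F$ at $(x,y)=(l_2,l_3)$. The conditions on the substitution are
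\begin{gather*}
F_y\equiv0\pmod{v^3},\qquad F_x+l_1F_y\equiv0\pmod{v^4},\\
F_{xx}+2l_1F_{xy}+l_1^2F_{yy}\equiv0\pmod{v^2},\qquad a_1+2rl_1\equiv\zeta\pmod v .
\end{gather*}
First work modulo $v$. If $r\ne0$, the first and last conditions determine $l_3$ and $l_1$. The other two then read
\[
6rsl_2^2+b_2l_2+b_4=0,\qquad b_2+12rsl_2=\zeta^2 .
\]
These have exactly one solution, because $\zeta^4=c_4$, and $\zeta^2=b_2$ when $s=0$. If $r=0$, the first three conditions determine $l_2,l_3,l_1$ successively, and the last requires $\zeta=a_1$.

At a solution modulo $v$, the point $(l_2,l_3)$ is a critical point of $F$ with Hessian determinant $-\zeta^2\neq0$. Hensel's lemma lifts it uniquely modulo $v^3$, and then lifts $l_1$ uniquely modulo $v^2$. Adding $\epsilon v^3$ to $l_3$ changes $F_x+l_1F_y$ by $\epsilon\zeta v^3$ modulo $v^4$, so the remaining coefficient of $l_3$ is determined as well. This proves the claim.

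Thus $U\times S\to\widetilde V$ is an injective morphism of smooth varieties of the same dimension, hence an open immersion. Its image and the transform of its image under $\iota$ cover $\widetilde V$, and they overlap in $\{r\ne0\}$. There we have $\iota F\in UF$, by completing the square. So the two projections to $S$ glue to a smooth surjection $\widetilde V\to S$, and $\C[\widetilde V]^U=\C[S]$. Taking $U$-invariants commutes with flat base change on $W$. This proves the lemma over the image of $\widetilde W$.

The $\SL_2$-translates of that image cover $\{c_4\ne0\}$. The rest of $W^\circ$ lies in $\{c_4^3\ne c_6^2\}$, over which $rs\ne0$ and $\kappa$ is a trivial $U$-torsor.
\end{proof}

\subsection{The torus quotients}

The morphism $\Y\to W^\circ/T=\PP(2^5,3^7)$ is affine. It is the quotient of $\Y$ by $T$, as one sees by restricting invariant functions to the Weierstrass equations with $r=s=1$. For a rational $T$-weight $\chi$, let $\Y^\chi$ be the $\chi$-semistable locus relative to this morphism. The good quotient
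\[
Y_\chi:=\Y^\chi\git T
\]
is projective over $\PP(2^5,3^7)$. The weight $\chi$ descends to a relatively ample $\Q$-line bundle on it, and $A_1$ descends to the pullback of $\mathcal O(1)$. Since $V\setminus V^\circ$ has codimension at least two, for large and divisible $k$ we have
\begin{equation}\label{eq:sections}
H^0(Y_\chi,k\chi)=\C[V]^U_{k\chi}.
\end{equation}

We write $\bar\chi$ for the class of $\chi$ modulo $A_1$, in the basis $-\Delta(6),-\Delta(9)$. The coefficients of $a_1$ have class zero. The other coordinates of $S$ have the classes in the second row below.
\begin{equation}\label{eq:fan}
\begin{array}{c|cccccc}
\text{coordinate}&s&e_2&e_4&a_6&e_3&r\\ \hline
\text{class}&(0,-1)&(1,0)&(2,1)&(3,2)&(1,1)&(-1,0)\\
\varepsilon&\Delta(9)&\chi(0,1)&\chi(0,\frac14)&\LL&\chi(1,0)&\Delta(6)
\end{array}
\end{equation}
These six vectors span, in cyclic order, the rays of a complete fan in the plane. In each column, $\bar\varepsilon$ spans the same ray. For $F\in S$, let $C_F$ be the cone spanned by the classes of the coordinates that are nonzero at $F$. By Lemma \ref{lem:slice}, $\kappa(F)\in\Y^\chi$ if and only if $\bar\chi\in C_F$.

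\begin{lem}\label{lem:free}
Let $F\in S$, and let $\varepsilon$ be one of the six weights in \eqref{eq:fan}, with $\bar\varepsilon\in C_F$. Then some $U$-invariant polynomial, whose weight is a positive multiple of $\varepsilon$, is nonzero at $F$.
\end{lem}

\begin{proof}
We first construct semi-invariants $\Phi_2,\Phi_3,\Phi_4$, whose weights are positive multiples of $\chi(0,1)$, $\chi(1,0)$, $\chi(0,\frac14)$, such that on $S$:
\begin{itemize}
\item $\Phi_2\ne0$ if $e_2\ne0$, and either $s=0$ or $e_3=e_4=a_6=0$;
\item $\Phi_3\ne0$ if $e_3\ne0$, and either $r=0$ or $s=e_2=e_4=a_6=0$;
\item $\Phi_4\ne0$ if $e_4\ne0$, and either $s=e_2=0$ or $r=e_3=a_6=0$.
\end{itemize}
By \eqref{eq:delta}, general points of the three loci $\{s=0\}$, $\{r=0\}$ and $\{s=e_2=0\}$ in $S$ lie in $V'$, and the first locus dominates $\Delta(9)$. By Theorem \ref{thm:arr}(1) and Lemma \ref{lem:flats}, the stable base locus of $\chi(0,1)$ in $X_o$ has codimension two, and those of $\chi(1,0)$ and $\chi(0,\frac14)$ are empty. So Proposition \ref{prop:ring} provides $\Phi_2,\Phi_3,\Phi_4$ that do not vanish identically on the respective loci.

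Each alternative in the list sets to zero all coordinates on one side of the line spanned by the class of $e_i$. Under either alternative, $\Phi_i$ therefore involves only $a_1$ and $e_i$, and possibly $r$ if $i=2$. Changing the coordinate $u$, we may assume that $a_1=\zeta u$. The multidegree \eqref{eq:multideg} then forces $\Phi_i$ to be a constant multiple of a monomial in $\zeta$ and $e_i$. The constant is nonzero by the choice of $\Phi_i$. This proves the three properties.

If $\varepsilon=\Delta(6)$ or $\Delta(9)$, then $r\ne0$ or $s\ne0$, respectively, and we are done. Assume from now on that $\varepsilon$ is one of the other four weights.

\smallskip
\emph{The case $\delta(F)\ne0$.} Let $\delta'$ be a coefficient of $\delta$ that is nonzero at $F$. It settles $\varepsilon=\LL$. For $\varepsilon=\chi(1,0)$, use $r\delta'$ if $r\ne0$. If $r=0$, then $\bar\varepsilon\in C_F$ forces $e_3\neq0$, and we use $\Phi_3$. For $\varepsilon=\chi(0,1)$ or $\chi(0,\frac14)$, use a monomial in $s$ and $\delta'$ if $s\ne0$, and a monomial in $\Phi_2$ and $\delta'$ if $s=0$ and $e_2\ne0$. If $s=e_2=0$, then necessarily $\varepsilon=\chi(0,\frac14)$ and $e_4\ne0$, and we use $\Phi_4$.

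\smallskip
\emph{The case $\delta(F)=0$.} We claim that the nonzero coordinates of $F$ in \eqref{eq:fan} lie in one of the sets
\[
\{r,s,e_2\},\qquad\{r,e_3\},\qquad\{s,e_2,e_4\}.
\]
If $r=0$, this is immediate from \eqref{eq:delta}, since $a_1$ and $v$ are independent.

If $r\ne0$ and $s=0$, then $b_2b_6=b_4^2$, where $b_2=a_1^2+4re_2v^2$ is prime to $v$ and $b_4=v^3(e_3a_1+2re_4v)$. When $b_4=0$ we get $e_3=e_4=a_6=0$. Otherwise $b_2$ is proportional to $(e_3a_1+2re_4v)^2$, which gives $e_2=e_4=0$ and then $a_6=0$.

If $rs\ne0$, then $c(F)=(q^2,-q^3)$ for a quadratic form $q$ with $q(1,0)=\zeta^2$. We can write $q=\ell^2+4rev^2$ with $\ell$ linear and $\ell(1,0)=\zeta$. So there is a point of $S$ with $e_3=e_4=a_6=0$ and with the same $r,s,c,\zeta$ as $F$. By Lemma \ref{lem:slice} it equals $F$. This proves the claim.

For the first set, $\varepsilon=\chi(0,1)$ and $e_2\ne0$, so we use $\Phi_2$. For the second, $\varepsilon=\chi(1,0)$ and $e_3\ne0$, so we use $\Phi_3$. For the third we may assume that $e_4\ne0$, and then $\Phi_4$ settles $\varepsilon=\chi(0,\frac14)$. It remains to treat $\varepsilon=\chi(0,1)$. If $s\ne0$, use a monomial in $s$ and $\Phi_4$. If $s=0$, then $e_2\ne0$ and we use $\Phi_2$.
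\end{proof}

\begin{prop}\label{prop:ample}
If $\chi=\chi(\alpha,\beta)$ with $\alpha,\beta>0$, then $\chi$ is ample on $Y_\chi$.
\end{prop}

\begin{proof}
Both $\chi$ and $A_1$ lie in the interior of the cone spanned by $\LL,\Delta(6),\Delta(9)$. The six weights $\varepsilon$ subdivide the boundary of this cone. Hence
\[
\chi=m_0A_1+m_1\varepsilon_1+m_2\varepsilon_2,\qquad m_0>0,\quad m_1,m_2\ge0,
\]
for two cyclically consecutive weights $\varepsilon_1,\varepsilon_2$. We claim that $\chi-m_0A_1$ is semiample on $Y_\chi$. At a point with $c_4^3\ne c_6^2$, a monomial in $r$, $s$ and a coefficient of $\delta$ gives a nonvanishing section. Up to $\SL_2$, any other point of $\Y^\chi$ is $\kappa(F)$ with $F\in S$ and $\bar\chi\in C_F$. Since $C_F$ is a union of cones of the fan, it contains $\bar\varepsilon_i$ whenever $m_i>0$. Lemma \ref{lem:free} now proves the claim.

The class $\chi-m_0A_1$ is also relatively ample over $\PP(2^5,3^7)$. Adding the pullback $m_0A_1$ of an ample class therefore gives an ample class.
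\end{proof}

\subsection{The moduli spaces}

\begin{thm}\label{thm:moduli}
Let $\chi=\chi(\alpha,\beta)$ with rational $\alpha,\beta>0$. A sextic is $(\alpha,\beta)$-semistable if and only if some semi-invariant of weight $k\chi$, $k>0$, is nonzero at it. The resulting morphism $V^{\rm ss}(\alpha,\beta)\to M(\alpha,\beta)$ is a surjective categorical quotient by $G$. Two points have the same image if and only if their orbit closures meet in $V^{\rm ss}(\alpha,\beta)$.
\end{thm}

\begin{proof}
If a semi-invariant of weight $k\chi$ is nonzero at $F$, then for each $g\in G$ one of its monomials is nonzero at $gF$. By \eqref{eq:multideg}, $F$ is semistable. Conversely, suppose that all these semi-invariants vanish at $F$. There are three cases.

Suppose that $c(F)=0$. If $rs\ne0$, then $F$ is equivalent to $y^2-x^3$, which is not semistable. If $r\ne0$ and $s=0$, then $b_2=0$ and $F$ is equivalent to $y^2-a_4x-a_6$. All exponent vectors $(i,j,k,l)$ of this sextic satisfy $4k\le i+j$. If $r=0$, then $a_1=0$ and all exponent vectors satisfy $3l\le i+j$. The vector in Definition \ref{def:ss} violates both inequalities.

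Suppose that $F\in V^\circ$ and $\kappa(F)\notin\Y^\chi$. Then $c_4^3=c_6^2$, so we may move $F$ into $S$ by an element of $G$. There $\bar\chi\notin C_F$, and so $F$ is not semistable.

Suppose finally that $\kappa(F)\in\Y^\chi$. By \eqref{eq:sections} and Proposition \ref{prop:ample}, its image in the projective variety $Y_\chi$ is $\SL_2$-unstable for an ample linearization. By the Hilbert--Mumford criterion there is a one-parameter subgroup $\lambda$ of $\SL_2$ such that every $\lambda$-eigensection of $k\chi$ that is nonzero at $F$ has positive $\lambda$-weight. We may assume that $\lambda$ is diagonal.

The limit under $\lambda$ exists in $Y_\chi$, and it lifts through the good quotient by the torus $T$. That is, for some product $\mu$ of a positive power of $\lambda$ and a one-parameter subgroup of $T$, the limit $y_0=\lim_{\tau\to0}\mu(\tau)\kappa(F)$ exists in $\Y^\chi$. Take a $\lambda$-eigensection of $k\chi$ that is nonzero at $y_0$. It has $\mu$-weight zero and is nonzero at $F$, so its $\lambda$-weight is positive. Therefore $\mu$ pairs negatively with the vector \eqref{eq:multideg}.

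The fibre $\kappa^{-1}(y_0)$ consists of one or two affine spaces, so it contains a $\mu$-fixed point $F_0$. Since $\kappa$ is a smooth equivariant morphism of smooth varieties, it maps the attracting cell \cite{BB} of $F_0$ onto that of $y_0$. Indeed, the map of cells is submersive at $F_0$, and every $\mu$-orbit in the target cell approaches $y_0$. Hence some $F'$ with $\kappa(F')=\kappa(F)$ has a limit under $\mu$. Then $\mu$ is nonnegative on all exponent vectors of $F'$. As $F'\in GF$ by Lemma \ref{lem:slice}, $F$ is not semistable. This proves the first assertion.

It follows that $V^{\rm ss}(\alpha,\beta)=\kappa^{-1}(\Y^{\rm ss})$, where $\Y^{\rm ss}\subset\Y^\chi$ is the preimage of the $\SL_2$-semistable locus of $Y_\chi$. By \eqref{eq:sections} and Proposition \ref{prop:ring},
\[
\Y^{\rm ss}\longrightarrow Y_\chi\git\SL_2=M(\alpha,\beta)
\]
is a good quotient by $G_0$. By Lemma \ref{lem:slice}, $\kappa$ is smooth and surjective, and the $G$-orbits are exactly the preimages of the $G_0$-orbits. So $G$-invariant morphisms descend along $\kappa$, and orbit closures correspond under it. The remaining assertions now follow from the same properties of a good quotient.
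\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
By Lemma \ref{lem:flats}, Theorem \ref{thm:arr} applies to $\mathcal K$, and the five functions $w(Z)$ are $\alpha+4\beta$, $4\beta$, $\alpha+\beta$, $\alpha$ and $\beta$. This gives finite generation and the description of the walls. They cut the open quadrant into nine chambers. Truncating $\alpha$ and $\beta$ at $1$ sends these to nine different cells, so the models are distinct by Theorem \ref{thm:arr}(4). Part (2) is Theorem \ref{thm:moduli}.

On the diagonal the five functions are $5t,4t,2t,t,t$. This gives the walls in Corollary \ref{cor:main}, and Lemma \ref{lem:flats} names the strata. Along the ray $(3t,t)$, also after truncation, $4\beta-1$ and $\alpha+\beta-1$ always have the same sign. On the diagonal their signs differ for $\frac14\le t\le\frac12$. The last assertion follows from Theorem \ref{thm:arr}(4).
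\end{proof}

\begin{rem}
The Bertini involution of $\{F=0\}$ does not extend over $r=0$, which is why $\kappa$ has two $U$-orbits in its fibres there. The morphism $[V^{\rm ss}(\alpha,\beta)/G]\to[\Y^{\rm ss}/G_0]$ is \'etale and bijective on isomorphism classes, and it adjoins this missing automorphism. The proof above shows that $M(\alpha,\beta)$ is a good moduli space of the latter stack in the sense of \cite{Alp}.
\end{rem}

\end{document}
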